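\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}

\begin{document}

\title[Lane-Emden problem and the Robin function]
{The Robin function and uniqueness of positive solutions to the Lane-Emden problem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lane-Emden problem
\[
-\Delta u=u^p,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
for large $p$, in a smooth bounded domain $\Omega\subset\R^2$ which need not be convex.
Assume that the Robin function is a Morse function. If $\Omega$ has one axis of symmetry, we prove that
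the solution is unique for large $p$ if and only if the Robin function has exactly one critical point.
Without symmetry, the same criterion decides uniqueness among the solutions with at most ten spikes.
The proof combines the argument principle with the hyperbolic geometry of the convex hull of the spikes.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the Lane-Emden problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=u^p&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^2$. The question is for which domains it has only one solution
when $p$ is large.

\medskip

A solution always exists, and in dumb-bell shaped domains there can be several \cite{Dancer}.
Uniqueness holds for every $p>1$ if $\Omega$ is symmetric and convex in two orthogonal directions
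\cite{Dancer,DGP}. In convex domains it was proved for large $p$ by De Marchis, Grossi, Ianni and Pacella
\cite{DGIP2}. Very recently it was proved for all $p>1$ by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ}
and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}, which settles Dancer's conjecture in the plane.
All these results give sufficient conditions involving convexity. Our aim is a condition which is also necessary.

\medskip

We first recall what is known as $p\to+\infty$. Write the Green function of $-\Delta$ in $\Omega$ as
$G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y)$, and let $R(x):=H(x,x)$ be the Robin function.
For distinct points $a_1,\dots,a_k\in\Omega$, the Kirchhoff-Routh function is
\begin{equation}\label{KR}
\Psi_k(a_1,\dots,a_k):=\sum_{j=1}^kR(a_j)-\sum_{j\neq m}G(a_j,a_m).
\end{equation}
In particular $\Psi_1=R$.

\medskip

\noindent\textbf{Theorem A} (\cite{DIP,DGIP1,Thizy})\textbf{.}
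\emph{Let $u_n$ solve \eqref{LE} with $p=p_n\to+\infty$, and assume that $p_n\int_\Omega|\nabla u_n|^2$ is bounded.
Then there are $k\ge1$ and a critical point $(a_1,\dots,a_k)$ of $\Psi_k$ such that, along a subsequence,
\[
p_nu_n\to8\pi\sqrt e\sum_{j=1}^kG(\cdot,a_j)\ \text{ in }C^2_{loc}(\Omega\setminus\{a_1,\dots,a_k\}),
\qquad p_n\int_\Omega|\nabla u_n|^2\to8\pi e\,k .
\]}

In this situation we say that $u_n$ has $k$ spikes, located at $a_1,\dots,a_k$.

\medskip

\noindent\textbf{Theorem B.}
\emph{Let $x_0$ be a non-degenerate critical point of $R$.
\begin{itemize}
\item[(i)] \emph{(Esposito, Musso and Pistoia \cite{EMP})} For all large $p$ problem \eqref{LE} has a solution $u_p$,
and this family has one spike, located at $x_0$.
\item[(ii)] \emph{(Grossi, Ianni, Luo and Yan \cite[Theorems 1.1 and 1.2]{GILY})} Let $u_n$ and $\tilde u_n$ solve \eqref{LE}
with the same exponent $p_n\to+\infty$, and let both sequences have one spike, located at $x_0$.
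Then, for large $n$, $u_n=\tilde u_n$ and $-\Delta-p_nu_n^{p_n-1}$ has trivial kernel in $H^1_0(\Omega)$.
\end{itemize}}

Thus the Robin function counts the solutions with one spike. Local uniqueness was extended to several spikes by
Ianni, Luo and Yan \cite{ILY}, but that count is in terms of the critical points of all the functions $\Psi_k$.
Grossi and Takahashi \cite{GT} proved that in a convex domain $\Psi_k$ has no critical point for $k\ge2$.
Their argument uses the sign of the boundary term in a Pohozaev identity, and this sign is lost in non-convex domains.

\medskip

Our first result says that, in the presence of one reflection symmetry, $R$ alone decides uniqueness.

\begin{Thm}\label{th1}
Let $\Omega\subset\R^2$ be a smooth bounded domain which is symmetric with respect to a line, and assume that all the
critical points of $R$ are non-degenerate. Then the following are equivalent:
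\begin{itemize}
\item[(a)] problem \eqref{LE} has exactly one solution for all large $p$;
\item[(b)] the Robin function has exactly one critical point.
\end{itemize}
If they hold, the solution is non-degenerate for large $p$.
\end{Thm}

The domain is not assumed to be star-shaped or convex in any direction, and no bound on the energy is imposed.
The spikes are not assumed to be symmetric or to lie on the axis. Without symmetry, we obtain the criterion for the
first ten energy levels.

\begin{Thm}\label{th2}
Let $\Omega\subset\R^2$ be any smooth bounded domain such that all the critical points of $R$ are non-degenerate,
and let $8\pi e<\beta<88\pi e$. Then \eqref{LE} has, for all large $p$, exactly one solution with
$p\int_\Omega|\nabla u|^2\le\beta$ if and only if $R$ has exactly one critical point.
\end{Thm}

Both theorems rest on the following statement, which needs no non-degeneracy. Since it only involves the Green function,
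it applies as well to the other planar problems governed by \eqref{KR}, such as the blow-up of the Liouville equation
and the equilibria of equal point vortices.

\begin{Thm}\label{th3}
Let $\Omega\subset\R^2$ be a smooth bounded domain whose Robin function has exactly one critical point.
\begin{itemize}
\item[(i)] $\Psi_k$ has no critical point for $2\le k\le10$.
\item[(ii)] If $\Omega$ is symmetric with respect to a line, then $\Psi_k$ has no critical point for any $k\ge2$.
\end{itemize}
\end{Thm}

The hypothesis of Theorem \ref{th3} gives no convexity or monotonicity of $R$ that could be inserted in a Pohozaev identity.
We use instead the fact that, in hyperbolic polar coordinates centred at \emph{any} point, the gradient of $R$ is a
holomorphic function plus an explicit radial term. At the origin of the disc this is the classical description of the
critical points of the conformal radius (Gakhov's equation; see also \cite{Haegi}). We let the centre vary and count zeros.
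This gives a constraint on the geodesic rays which leave each point in the direction of $\nabla R$.
We then apply the constraint to the vertices of the hyperbolic convex hull of the spikes.

\medskip

The results fall short of a complete answer in the following respect. We have not been able to exclude $k\ge11$ in a
domain without symmetry, and we know no counterexample. Proposition \ref{polygon} describes the only type of
configuration that remains possible. The method is two-dimensional, and it says nothing about Dancer's conjecture in
dimension $N\ge3$.

\medskip

Section \ref{s2} rewrites the problem in the hyperbolic disc and recalls the energy bound. Section \ref{s3} contains the
zero count and its geometric consequences. Theorem \ref{th3} is proved in Section \ref{s4}, and Theorems \ref{th1} and
\ref{th2} in Section \ref{s5}, which ends with an example.

\medskip

We denote by $\D$ the unit disc with the metric $2|dz|/(1-|z|^2)$ and by $d$ its distance. In Subsections
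\ref{s22} and \ref{s23} and in Sections \ref{s3} and \ref{s4}, gradients, norms, rays, segments, triangles and convex hulls
refer to this metric. In the Klein model geodesics are straight lines, so the usual incidence properties of triangles
and convex polygons hold.

\section{Some known facts and key computations}\label{s2}

\subsection{The topology of the domain}

\begin{Lem}\label{sc}
If $R$ has exactly one critical point $x_0$, then $\Omega$ is simply connected.
\end{Lem}

\begin{proof}
Since $R\to+\infty$ at $\partial\Omega$, the sublevel sets of $R$ are compact and $x_0$ is its only minimum point.
For small $\varepsilon>0$ the set $\{R<R(x_0)+\varepsilon\}$ is contained in a disc inside $\Omega$.
On compact sets which do not contain $x_0$, $|\nabla R|$ is bounded away from zero.
Hence the flow of $-\nabla R$ carries any closed curve into $\{R<R(x_0)+\varepsilon\}$ in finite time.
\end{proof}

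\subsection{The Kirchhoff-Routh function in the hyperbolic disc}\label{s22}

Let $\Omega$ be simply connected and let $f:\D\to\Omega$ be a conformal map. By the Kellogg-Warschawski theorem
\cite[Chapter 3]{Pom}, $f$ is smooth on $\overline\D$ and $f'\ne0$ there. Set
\begin{equation}\label{defh}
h(z):=\log\big((1-|z|^2)\,|f'(z)|\big).
\end{equation}
The conformal invariance of the Green function gives
\[
G(f(z),f(w))=-\frac1{2\pi}\log\tanh\frac{d(z,w)}2,\qquad R(f(z))=-\frac{h(z)}{2\pi}.
\]
Therefore
\begin{equation}\label{KRh}
-2\pi\,\Psi_k(f(z_1),\dots,f(z_k))=\sum_{j}h(z_j)-2\sum_{j<m}\log\tanh\frac{d(z_j,z_m)}2 .
\end{equation}

\begin{Lem}\label{equil}
Let $(f(z_1),\dots,f(z_k))$ be a critical point of $\Psi_k$, and let $e_{jm}$ be the unit vector at $z_j$
pointing to $z_m$. Then
\begin{equation}\label{force}
-\nabla h(z_j)=\sum_{m\ne j}\frac{2}{\sinh d(z_j,z_m)}\,e_{jm},\qquad j=1,\dots,k,
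\end{equation}
and, if $\partial_\theta$ is the generator of the rotations about $0$,
\begin{equation}\label{torque}
\sum_{j=1}^k\partial_\theta h(z_j)=0 .
\end{equation}
\end{Lem}

\begin{proof}
The derivative of $\log\tanh(s/2)$ is $1/\sinh s$, and the gradient of $d(\cdot,z_m)$ at $z_j$ is $-e_{jm}$.
So \eqref{force} follows from \eqref{KRh}. The last sum in \eqref{KRh} does not change when all the points are rotated
by the same angle, and this gives \eqref{torque}.
\end{proof}

\subsection{The gradient in polar coordinates}\label{s23}

Fix $\zeta\in\D$ and use the coordinate $w$ defined by
\[
z=M_\zeta(w):=\frac{w+\zeta}{1+\bar\zeta w}.
\]
Write $w=\tanh(s/2)e^{i\vartheta}$, so that $s=d(\zeta,z)$, and put
\[
h_\zeta:=h\circ M_\zeta,\qquad
Q_\zeta(w):=w\,\frac{(f\circ M_\zeta)''(w)}{(f\circ M_\zeta)'(w)},\qquad
\rho(t):=\frac{2t^2}{1-t^2}.
\]
The function $Q_\zeta$ is holomorphic and bounded in $\D$, and $Q_\zeta(0)=0$.
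The function $\rho$ is an increasing bijection of $(0,1)$ onto $(0,+\infty)$, and $\rho(|w|)=\cosh s-1$.

\begin{Lem}\label{polar}
For $w\ne0$,
\begin{equation}\label{key}
Q_\zeta(w)-\rho(|w|)=2w\,\partial_wh_\zeta(w)=\sinh s\;\partial_sh_\zeta-i\,\partial_\vartheta h_\zeta .
\end{equation}
\end{Lem}

\begin{proof}
Since $1-|M_\zeta(w)|^2=(1-|w|^2)|M_\zeta'(w)|$, we have
$h_\zeta(w)=\log(1-|w|^2)+\log|(f\circ M_\zeta)'(w)|$. Applying $2w\partial_w$ gives the first equality.
For the second one, use $2w\partial_w=r\partial_r-i\partial_\vartheta$ with $r=|w|$, and $r\partial_r=\sinh s\,\partial_s$.
\end{proof}

\subsection{The energy bound}

The next bound is due to Battaglia \cite{Bat}. We include its short proof. It uses the theorem of Kamburov and Sirakov
\cite{KS} that $\|u\|_{L^\infty(\Omega)}\le C(\Omega)$ for all the solutions of \eqref{LE} with $p\ge2$.

\begin{Lem}\label{energy}
If $\Omega$ is simply connected, every solution of \eqref{LE} with $p\ge2$ satisfies
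$p\int_\Omega|\nabla u|^2\le C(\Omega)$.
\end{Lem}

\begin{proof}
In this proof all the operators are Euclidean. The function $v=u\circ f$ solves $-\Delta v=\omega v^p$ in $\D$,
where $\omega=|f'|^2$, and it vanishes on $\partial\D$. Let
$\mu=\int_\Omega u^p=\int_\D\omega v^p=-\int_{\partial\D}\partial_\nu v$.
The Cauchy-Schwarz inequality and the Pohozaev identity give
\[
\frac{\mu^2}{4\pi}\le\frac12\int_{\partial\D}(\partial_\nu v)^2
=\frac1{p+1}\int_\D(2\omega+z\cdot\nabla\omega)\,v^{p+1}
\le\frac{C\,\|u\|_{L^\infty(\Omega)}}{p+1}\,\mu .
\]
Hence $\mu\le C/p$, and $p\int_\Omega|\nabla u|^2=p\int_\Omega u^{p+1}\le p\,\mu\,\|u\|_{L^\infty(\Omega)}\le C$.
\end{proof}

\section{The descent rays}\label{s3}

In this section and in the next one we assume that $R$ has exactly one critical point $x_0$.
By Lemma \ref{sc} we may choose $f$ as above with $f(0)=x_0$. Thus
\begin{equation}\label{hyp}
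\nabla h(z)=0\iff z=0 .
\end{equation}

For $z\ne0$, the \emph{descent ray} $\ell(z)$ is the open geodesic ray which leaves $z$ in the direction $-\nabla h(z)$.
For $\zeta\in\D$ let
\[
\Gamma_\zeta:=\{z\in\D\setminus\{0\}:\ \zeta\in\ell(z)\}.
\]
In other words, $\Gamma_\zeta$ is the set of the points $z\neq\zeta$ at which $\nabla h$ is non-zero and points directly
away from $\zeta$. We also define the continuous function
\begin{equation}\label{defq}
q(\zeta,z):=\cosh d(\zeta,z)-1+|\nabla h(z)|\,\sinh d(\zeta,z),\qquad \zeta,z\in\D .
\end{equation}
By \eqref{key}, for $z=M_\zeta(w)$,
\begin{equation}\label{char}
z\in\Gamma_\zeta\iff Q_\zeta(w)\text{ is real and }Q_\zeta(w)>\rho(|w|),
\end{equation}
and in that case $Q_\zeta(w)=q(\zeta,z)$.

\subsection{Counting zeros}

\begin{Prop}\label{curve}
We have $\Gamma_0=\emptyset$. If $\zeta\ne0$ and $q_\zeta:=\cosh d(\zeta,0)-1$, then $q(\zeta,\cdot)$ is a bijection of
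$\Gamma_\zeta$ onto $(0,q_\zeta)$. Its inverse extends to a continuous curve
$\gamma_\zeta:(0,q_\zeta]\to\D\setminus\{\zeta\}$ with $\gamma_\zeta(q_\zeta)=0$.
\end{Prop}

\begin{proof}
By \eqref{hyp}, the only critical point of $h_\zeta$ is $w_0=-\zeta$. Put $t_0=|w_0|$, so that $\rho(t_0)=q_\zeta$ when $\zeta\neq0$.
For $t\in(0,1)$, let $n(t)$ be the number of zeros of $Q_\zeta-\rho(t)$ in $\{|w|<t\}$, counted with multiplicity.
By \eqref{char}, these zeros correspond exactly to the points $z\in\Gamma_\zeta$ with $q(\zeta,z)=\rho(t)$.

\smallskip

\emph{Step 1. We show that $n(t)=1$ if $t<t_0$ and $n(t)=0$ if $t\ge t_0$.}
On the circle $|w|=t$ we have $Q_\zeta-\rho(t)=2w\,\partial_wh_\zeta$. For $t\ne t_0$ this function does not vanish on the
circle, and by the argument principle $n(t)$ is its winding number.

If $t<t_0$, then $\partial_wh_\zeta$ has no zero in $\{|w|\le t\}$, so the winding number is $1$.
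If $t>t_0$, then $w\,\partial_wh_\zeta$ has no zero in $\{t\le|w|<1\}$, so the winding number is the same as on a circle
close to $\partial\D$. There the real part is negative, because $Q_\zeta$ is bounded and $\rho\to+\infty$. Hence $n(t)=0$.
For $\zeta=0$ this proves that $\Gamma_0=\emptyset$.

Let now $\zeta\neq0$. The function $Q_\zeta$ is not constant, since $Q_\zeta(0)=0$ and $Q_\zeta(w_0)=\rho(t_0)>0$.
If it took the value $\rho(t_0)$ in $\{|w|<t_0\}$, then by the open mapping theorem it would take there the values $\rho(t)$
for $t$ slightly larger than $t_0$. This contradicts $n(t)=0$. So $n(t_0)=0$ as well.

\smallskip

\emph{Step 2. Conclusion.}
Step 1 gives the stated bijection. For $0<t<t_0$ the unique zero $w(t)$ is simple, so it depends continuously on $t$.
Let $w_*$ be a limit point of $w(t)$ as $t\uparrow t_0$. Then $|w_*|\le t_0$ and $Q_\zeta(w_*)=\rho(t_0)$.
Since $n(t_0)=0$, we must have $|w_*|=t_0$. Then \eqref{key} shows that $w_*$ is a critical point of $h_\zeta$,
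that is, $w_*=w_0$. The curve $\gamma_\zeta(\rho(t)):=M_\zeta(w(t))$ has the required properties.
\end{proof}

\subsection{Three geometric consequences}

The first consequence is the main tool of the paper.

\begin{Prop}\label{half}
Let $\zeta\ne0$. Then $\zeta$ does not belong to the convex hull of any finite subset of $\Gamma_\zeta\cup\{0\}$.
\end{Prop}

\begin{proof}
We first show that $\zeta$ cannot lie between two points $A$ and $B$ of $\Gamma_\zeta\cup\{0\}$.

If $B=0$, the ray $\ell(A)$ passes through $\zeta$ and then through $0$. This contradicts $\Gamma_0=\emptyset$.

If $A,B\in\Gamma_\zeta$, then $\ell(A)$ contains $B$ and $\ell(B)$ contains $A$. So $A,B\in\Gamma_\eta$ for every $\eta$
in the open segment $AB$. By \eqref{defq}, the continuous function
\[
\eta\mapsto q(\eta,A)-q(\eta,B)
\]
is negative at $\eta=A$ and positive at $\eta=B$. Hence it vanishes at some $\eta$ in the open segment.
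But $q(\eta,\cdot)$ is injective on $\Gamma_\eta$ by Proposition \ref{curve}, a contradiction.

Now let $\vartheta(\tau)$ be a continuous determination of the polar angle of $\gamma_\zeta(\tau)$ around $\zeta$, for
$0<\tau\le q_\zeta$. We have just seen that no two values of $\vartheta$ differ by $\pi$. By continuity, any two values differ
by less than $\pi$. So every finite subset of $\Gamma_\zeta\cup\{0\}$ lies in an open half-plane whose boundary passes through
$\zeta$, and the same is true of its convex hull.
\end{proof}

\begin{Lem}\label{angle}
Let $z\ne0$, and let $\psi\in[0,\pi]$ be the angle at $z$ between $\ell(z)$ and the segment from $z$ to $0$. Then
\[
\cos\psi\le\tanh\frac{d(z,0)}2 .
\]
\end{Lem}

\begin{proof}
Let $\varrho=d(z,0)$ and let $\zeta\in\ell(z)$ be at distance $s$ from $z$. Proposition \ref{curve} gives $\zeta\neq0$ and
$q(\zeta,z)<q_\zeta$, so that $\cosh s<\cosh d(\zeta,0)$. By the law of cosines,
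\[
\cosh s<\cosh\varrho\,\cosh s-\sinh\varrho\,\sinh s\,\cos\psi .
\]
Divide by $\cosh s$ and let $s\to+\infty$. We obtain $\sinh\varrho\,\cos\psi\le\cosh\varrho-1$, which is the claim.
\end{proof}

\begin{Lem}\label{barrier}
Let $\sigma$ be an open geodesic ray from $0$, and assume that $\nabla h$ is tangent to $\sigma$ at each of its points.
If $z\notin\sigma\cup\{0\}$, then $\ell(z)$ does not meet $\sigma$.
\end{Lem}

\begin{proof}
By \eqref{hyp} the derivative of $h$ along $\sigma$ never vanishes, and $h\to-\infty$ at $\partial\D$.
So on $\sigma$ the vector $\nabla h$ points towards $0$. Hence, for $\zeta\in\sigma$, the open segment between $\zeta$ and $0$
is contained in $\Gamma_\zeta$. Since $q(\zeta,\zeta)=0$ and $q(\zeta,0)=q_\zeta$, the function $q(\zeta,\cdot)$ takes on this
segment every value in $(0,q_\zeta)$. By Proposition \ref{curve}, the segment is the whole of $\Gamma_\zeta$.
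In particular $z\notin\Gamma_\zeta$.
\end{proof}

\section{Critical points of the Kirchhoff-Routh function}\label{s4}

\subsection{The convex hull of the spikes}

Given three non-collinear points $A$, $B$, $0$, we say that $A$ \emph{leans towards} $B$ if $\ell(A)$ enters the interior of
the triangle $AB0$. In this case $\ell(A)$ crosses the side $0B$ at an interior point of that side.

\begin{Prop}\label{polygon}
Let $k\ge2$ and let $(f(z_1),\dots,f(z_k))$ be a critical point of $\Psi_k$. Then the convex hull of $z_1,\dots,z_k$ is a
polygon which contains $0$ in its interior. Its vertices can be numbered $A_1,\dots,A_m$, $A_{m+1}=A_1$, in one of the two
cyclic orders, so that $A_i$ leans towards $A_{i+1}$ for every $i$. Moreover $k\ge m+1$.
\end{Prop}

\begin{proof}
\emph{Step 1. The points are not collinear.}
Otherwise let $A$ and $B$ be the two extreme ones. By \eqref{force}, the vector $-\nabla h(A)$ is non-zero and points to $B$,
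and $-\nabla h(B)$ is non-zero and points to $A$. If $\zeta$ is the midpoint of $AB$, then $A,B\in\Gamma_\zeta$.
So $\zeta\ne0$, and we contradict Proposition \ref{half}.

Thus the convex hull is a polygon $\mathcal P$ with non-empty interior. At a vertex $A$, the right-hand side of \eqref{force}
is a combination with positive coefficients of vectors lying in the closed interior angle, and the directions of both edges
occur among them. Hence $\nabla h(A)\ne0$, so $A\neq0$, and $\ell(A)$ lies in the \emph{open} interior angle of $\mathcal P$ at $A$.

Call an edge of $\mathcal P$ \emph{admissible} if $0$ lies strictly on the inner side of the geodesic containing it.
There is at least one admissible edge. Indeed, follow a ray from $0$ through an interior point of $\mathcal P$, and take an
edge containing the point where it leaves $\mathcal P$.

\smallskip

\emph{Step 2. Every vertex of an admissible edge leans towards the other endpoint of exactly one admissible edge through it.}
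Let $AB$ be admissible, and let $AB'$ be the other edge at $A$. Measure angles at $A$ starting from $AB$ and turning towards
the inner side. Let $\omega\in(0,\pi)$ be the angle of $AB'$, let $\alpha\in(0,\omega)$ be that of $\ell(A)$, and let
$\chi\in(0,\pi)$ be that of the segment $A0$. We have $\alpha\ne\chi$, because $\Gamma_0=\emptyset$.

If $\chi\ge\omega$, the edge $AB'$ is not admissible, and $A$ leans towards $B$ since $\alpha<\chi$.
If $\chi<\omega$, both edges are admissible. In this case $A$ leans towards $B$ exactly when $\alpha<\chi$, and towards $B'$
exactly when $\alpha>\chi$. We say that $A$ \emph{selects} the corresponding edge.

\smallskip

\emph{Step 3. No edge is selected by both of its endpoints.}
Suppose that $A$ leans towards $B$ and $B$ leans towards $A$. Then $\ell(A)$ joins $A$ to an interior point of the side $0B$,
and $\ell(B)$ joins $B$ to an interior point of the side $0A$. So the two rays meet at an interior point $\zeta$ of the triangle $AB0$.
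This means that $A,B\in\Gamma_\zeta$ and that $\zeta$ belongs to the convex hull of $\{A,B,0\}$, contrary to Proposition \ref{half}.

\smallskip

\emph{Step 4. Conclusion.}
By Steps 2 and 3, selection is an injective map from the set of the endpoints of the admissible edges to the set of the
admissible edges. If some edge were not admissible, the admissible ones would form a non-empty union of disjoint paths,
which has more vertices than edges. So all the edges are admissible, that is, $0$ is an interior point of $\mathcal P$.
If $A_1$ selects $A_1A_2$, then $A_2$ must select its other edge $A_2A_3$, and so on around the polygon.

Finally, suppose for instance that this order is counterclockwise. At $A_i$, the vector $-\nabla h$ lies strictly between
the direction of $0$ and that of $A_{i+1}$. Hence $\partial_\theta h(A_i)<0$ for every $i$. By \eqref{torque}, at least one of
the points $z_j$ is not a vertex.
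\end{proof}

\subsection{Proof of Theorem \ref{th3}}

Suppose that $\Psi_k$ has a critical point for some $k\ge2$, and let $A_1,\dots,A_m$ be as in Proposition \ref{polygon}.

\begin{proof}[Proof of {\rm(i)}]
Let $\varrho_i=d(0,A_i)$. In the triangle $0A_iA_{i+1}$, let $\phi_i\in(0,\pi)$ be the angle at $0$ and let $\beta_i$ be the
angle at $A_i$. Then $\sum_i\phi_i=2\pi$. Since $A_i$ leans towards $A_{i+1}$, the angle $\beta_i$ is larger than the angle
between $\ell(A_i)$ and the segment $A_i0$. Lemma \ref{angle} gives $\cos\beta_i<\tanh(\varrho_i/2)$, which is equivalent to
\begin{equation}\label{cot}
\cot\beta_i<\sinh(\varrho_i/2).
\end{equation}
The cotangent formula of hyperbolic trigonometry reads
\[
\sinh\varrho_i\,\coth\varrho_{i+1}=\cosh\varrho_i\,\cos\phi_i+\sin\phi_i\,\cot\beta_i .
\]
Moreover $\cosh\varrho_i=1+2\sinh^2(\varrho_i/2)\ge2\sqrt2\,\sinh(\varrho_i/2)$. Let $\phi_*:=\arcsin\frac13$, so that
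$\tan\phi_*=\frac1{2\sqrt2}$. Dividing the cotangent formula by $\cosh\varrho_i$ and using \eqref{cot}, we find
\[
0<\frac{\coth\varrho_{i+1}}{\coth\varrho_i}<\cos\phi_i+\frac{\sin\phi_i}{2\sqrt2}
=\frac{\cos(\phi_i-\phi_*)}{\cos\phi_*}.
\]
In particular $|\phi_i-\phi_*|<\pi/2$. We multiply these inequalities over $i$ and use the concavity of $\log\cos$ on
$(-\pi/2,\pi/2)$. This yields
\[
(\cos\phi_*)^m<\prod_{i=1}^m\cos(\phi_i-\phi_*)\le\cos^m\Big(\frac{2\pi}m-\phi_*\Big).
\]
Therefore $2\pi/m<2\phi_*$. By concavity of the sine, $\sin\frac\pi9>\frac23\sin\frac\pi6=\frac13$, so $\phi_*<\pi/9$.
Hence $m\ge10$, and $k\ge m+1\ge11$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We may assume that the line of symmetry is the real axis. The Robin function is symmetric, so its unique critical point $x_0$
is real. Normalize $f$ by $f(0)=x_0$ and $f'(0)>0$. The uniqueness of the Riemann map gives $f(\bar z)=\overline{f(z)}$,
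and so $h(\bar z)=h(z)$. Hence $\nabla h$ is tangent to the ray $\sigma=(0,1)$.

Choose $i$ such that $\sigma$ lies in the closed sector bounded by the rays from $0$ through $A_i$ and through $A_{i+1}$, and
$A_i\notin\sigma$. The ray $\ell(A_i)$ crosses the triangle $0A_iA_{i+1}$ from $A_i$ to an interior point of the side $0A_{i+1}$.
Therefore it meets $\sigma$. This contradicts Lemma \ref{barrier}.
\end{proof}

\begin{Rem}
The symmetry was used only to produce $\sigma$. So conclusion {\rm(ii)} holds whenever $\nabla R$ is tangent to one
hyperbolic geodesic ray joining $x_0$ to $\partial\Omega$.
\end{Rem}

\section{Uniqueness of the positive solutions}\label{s5}

The Robin function always has a minimum point. If it has two distinct non-degenerate critical points, Theorem B(i) gives two
families of solutions with one spike each, located at different points. These solutions are distinct for large $p$, and
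$p\int_\Omega|\nabla u_p|^2\to8\pi e$ for both families. So in Theorems \ref{th1} and \ref{th2} uniqueness implies that $R$ has
exactly one critical point.

Conversely, assume from now on that $R$ has exactly one critical point $x_0$, which is non-degenerate.
By Theorem B(i), for all large $p$ there is a solution $u_p$, and $p\int_\Omega|\nabla u_p|^2\to8\pi e$.

\begin{proof}[Proof of Theorem \ref{th2}]
Since $\beta>8\pi e$, the solution $u_p$ satisfies the energy bound for large $p$. Suppose that along a sequence
$p_n\to+\infty$ there are solutions $v_n\ne u_{p_n}$ with $p_n\int_\Omega|\nabla v_n|^2\le\beta$.
By Theorem A, a subsequence of $v_n$ has $k$ spikes, located at a critical point of $\Psi_k$, and $8\pi e\,k\le\beta<88\pi e$.
Thus $k\le10$, and Theorem \ref{th3}(i) forces $k=1$. The spike is then located at $x_0$.
Theorem B(ii) gives $v_n=u_{p_n}$ for large $n$, a contradiction.
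\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that along a sequence $p_n\to+\infty$ there are solutions $v_n\ne u_{p_n}$. By Lemmas \ref{sc} and \ref{energy}, the
sequence $p_n\int_\Omega|\nabla v_n|^2$ is bounded. So Theorem A applies, and a subsequence of $v_n$ has $k$ spikes, located at a
critical point of $\Psi_k$. Theorem \ref{th3}(ii) forces $k=1$, and the spike is located at $x_0$. This contradicts
Theorem B(ii). The non-degeneracy of $u_p$ for large $p$ also follows from Theorem B(ii).
\end{proof}

\begin{Rem}[An example]
Condition {\rm(b)} of Theorem \ref{th1} is one equation in one complex unknown, and it can often be checked by hand.
Let $\Omega=f(\D)$ with $f(z)=z+az^2$ and $0<a<\frac12$. This lima\c{c}on is not convex for $a>\frac14$, and it develops an
inward cusp as $a\to\frac12$. We have
\[
2\,\partial_zh=\frac{2a}{1+2az}-\frac{2\bar z}{1-|z|^2},
\]
which vanishes exactly when $\bar z=a(1-3|z|^2)$. So $z=x$ is real and $3ax^2+x-a=0$. This equation has exactly one root in
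$(-1,1)$, and the root lies in $(0,\frac13)$. At that point
\[
|h_{zz}|=\frac{3x^2}{(1-x^2)^2}<\frac1{(1-x^2)^2}=|h_{z\bar z}|,
\]
so the critical point is non-degenerate. By Theorem \ref{th1}, for every $a\in(0,\frac12)$ problem \eqref{LE} has exactly one
solution when $p$ is large.
\end{Rem}

\end{document}
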